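# Parity and Cyclicity for all Helicity Amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract**

The pentagon OPE describes non-MHV amplitudes in planar $\mathcal N=4$ SYM with one Grassmann variable $\chi$ per pentagon. We determine how parity and the dihedral group act on these variables, for any number of particles, any helicity configuration and any coupling. We first prove the conjecture of Basso, Caetano, Córdova, Sever and Vieira that parity is the Grassmann Fourier transform in the $\chi$'s. We then show that a reflection of the polygon mixes neighbouring $\chi$'s in pairs, through explicit $2\times2$ matrices that are unitary for real OPE variables. The cyclic shift is therefore five-diagonal at every multiplicity. Along the way we remove the fourth-root ambiguity of the $\chi$'s and write the squared amplitude as a sum of squares of OPE components.

## 1 Introduction

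In the pentagon approach [2, 3], a null $n$-gon is sliced into $n-3$ squares. Two adjacent squares form a pentagon, and the Wilson loop becomes a sum over flux-tube states passing from one square to the next. Each of the $n-5$ middle squares carries three cross ratios $\tau_s,\sigma_s,\phi_s$.

The method was extended to all helicities in [1], by attaching a Grassmann variable $\chi_j^A$ to each of the $n-4$ pentagons. The main result of [1] is a map between these variables and the variables $\eta_i^A$ that live on the edges of the super Wilson loop [4]. It has since been tested against perturbative data [5] and adapted to form factors [6].

Three questions about this map were left open in [1]. The first concerns parity, which was conjectured to act on the ratio function as

$$\int\prod_{j=1}^{n-4}d^4\chi_j\;e^{\sum_j\bar\chi_j\chi_j}\,\mathcal R[\chi,Z]=\mathcal R[\bar\chi,W]\,,\tag{1}$$

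where $Z$ are the momentum twistors and $W$ their duals. This was checked in [1] through one loop for up to ten particles, and proved there for special sequences of fully charged and neutral pentagons. The abelian part of the flux-tube integrand was later found to be compatible with it [5]. The second question concerns cyclicity, which the tessellation hides. The third concerns a $\mathbb Z_4$ ambiguity in the normalization of each $\chi_j$, and its possible link with positivity.

In this paper we prove (1) in general, obtain the action of the whole dihedral group on $(\tau,\sigma,\phi,\chi)$ in closed form, and settle the ambiguity. The arguments are kinematical, so they hold at any coupling. They take the usual symmetries of the amplitude as input and do not derive them from the flux-tube series.

Several related results are known. On bosonic twistors parity is the twist map of the Grassmannian [7]. Galashin and Lam extended that map to a parity duality for triangulations and forms of the amplituhedron [8], without reference to the OPE basis. The bosonic part of our reflections is the Y-system of [9]. The closest analogue of the fermionic part is the rotation of odd variables under a flip in super-Teichmüller theory [10]. We also use the description of projective polygons by linear difference equations, for which see [11]. To our knowledge, neither a general proof of (1) nor the dihedral action on the $\chi$'s has appeared before.

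## 2 The Tessellation and its Cross Ratios

Let $n\ge5$. We number the edges cyclically by integers and set $Z_{i+n}=-Z_i$, $\eta_{i+n}=-\eta_i$. We work in the positive region, where $\langle abcd\rangle>0$ for $a<b<c<d<a+n$, and we always take positive roots. The identities below are algebraic and extend to other kinematics by analytic continuation.

The ratio function $\mathcal R$ is invariant under $SU(4)$, under $SL(4)$, and under rescalings of each pair $(Z_i,\eta_i)$. It is also invariant under the chiral supercharges, which shift $\eta_i^A$ by a linear function of $Z_i$.

Four families of brackets will be enough:

$$F_p=\langle p-1,p,p+1,p+2\rangle,\qquad D_{pq}=\langle p,p+1,q,q+1\rangle,$$
$$B_{pq}=\langle p-1,p,p+1,q\rangle,\qquad \bar B_{pq}=\langle p,q-1,q,q+1\rangle.\tag{2}$$

We write $\rho_{pq}=B_{pq}/\bar B_{pq}$. The three-term Plücker relations give

$$\begin{aligned}
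D_{pq}D_{p-1,q-1}&=B_{pq}\bar B_{pq}+D_{p-1,q}D_{p,q-1}\,,\\
B_{pq}B_{p+1,q+1}&=F_pD_{pq}+B_{p,q+1}B_{p+1,q}\,,\\
\bar B_{pq}\bar B_{p+1,q+1}&=F_qD_{pq}+\bar B_{p,q+1}\bar B_{p+1,q}\,.
\end{aligned}\tag{3}$$

A *cut* is a null segment from a cusp to an edge. For $p<q$, the cut $R(p,q)$ runs from the cusp $(p,p+1)$ to edge $q$. The cut $L(p,q)$ runs from the cusp $(q,q+1)$ to edge $p$. From bottom to top, the tessellation of [1] consists of the first $n-4$ cuts in the sequence

$$R(-1,2),\quad L(-1,2),\quad R(-2,3),\quad L(-2,3),\quad\dots\tag{4}$$

The $j$-th cut is the middle edge of the $j$-th pentagon. Going up, one meets the edges in the order $1,0,2,-1,3,-2,\dots$, which we call the *OPE order*.

There are two kinds of squares. The square $(p,q)^+$ has $R(p,q)$ below it and $L(p,q)$ above it. The square $(p,q)^-$ has $L(p,q-1)$ below it and $R(p-1,q)$ above it. In (4), square $s$ lies between cuts $s$ and $s+1$ and has $q-p=s+2$. For odd $s$ it is of type $+$, with $p+q=1$. For even $s$ it is of type $-$, with $p+q=2$. The values $s=0$ and $s=n-4$ label the bottom and top squares.

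Define the cross ratios

$$t_{pq}=\frac{D_{p-1,q}D_{p,q-1}}{B_{pq}\bar B_{pq}},\qquad y_{pq}=\frac{B_{p,q+1}B_{p+1,q}}{F_pD_{pq}},\qquad \bar y_{pq}=\frac{\bar B_{p,q+1}\bar B_{p+1,q}}{F_qD_{pq}}.\tag{5}$$

The OPE variables of [3] are given by

$$t_s\equiv e^{-2\tau_s},\qquad x_s\equiv e^{-\tau_s-\sigma_s+i\phi_s},\qquad \bar x_s\equiv e^{-\tau_s-\sigma_s-i\phi_s},$$
$$(t_s,x_s,\bar x_s)=\begin{cases}(t_{pq},\ y_{pq},\ \bar y_{pq})&\text{for }(p,q)^+,\\ (t_{pq},\ \bar y_{p-1,q-1},\ y_{p-1,q-1})&\text{for }(p,q)^-.\end{cases}\tag{6}$$

All three vanish for $s=0$ and $s=n-4$. In the positive region $\tau$, $\sigma$ and $i\phi$ are real. We also set

$$z_s=e^{-\tau_s+i\phi_s/2},\qquad \bar z_s=e^{-\tau_s-i\phi_s/2},\qquad \kappa_s=\Big(\frac{1+\bar x_s}{1+x_s}\Big)^{1/4},\tag{7}$$

with $z_s=\bar z_s=0$ for the bottom and top squares.

A reflection $(Z_i,\eta_i)\to(Z_{\ell-i},\eta_{\ell-i})$ preserves positivity. It exchanges $B$ with $\bar B$, $R$ with $L$, and the two kinds of squares. It leaves every bracket of the $W$'s covariant in the same way, since it maps $W_i$ to $-W_{\ell-i}$. All our definitions respect it, so it suffices to prove each statement for $R$ cuts and $+$ squares.

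## 3 The Symmetries

### 3.1 The Odd Variables

In [1] the $\chi$'s are defined through their derivatives. We need the variables themselves. Let

$$\Theta(a,b,c,d,e)=\langle bcde\rangle\eta_a-\langle acde\rangle\eta_b+\langle abde\rangle\eta_c-\langle abce\rangle\eta_d+\langle abcd\rangle\eta_e\,.\tag{8}$$

Up to scale, this is the only combination of five $\eta$'s that vanishes when $\eta_i$ is a linear function of $Z_i$. We claim that

$$\boxed{\begin{aligned}
\chi_{R(p,q)}&=\frac{\Theta(p,p+1,q-1,q,q+1)}{N_{R(p,q)}},&\quad N_{R(p,q)}^4&=\frac{F_pD_{p,q-1}^2D_{pq}^2}{\rho_{pq}\,\rho_{p+1,q}},\\
\chi_{L(p,q)}&=\frac{\Theta(p-1,p,p+1,q,q+1)}{N_{L(p,q)}},&\quad N_{L(p,q)}^4&=F_qD_{p-1,q}^2D_{pq}^2\,\rho_{pq}\,\rho_{p,q+1}.
\end{aligned}}\tag{9}$$

We write $\chi_j=\Theta_j/N_j$ for the $j$-th cut in (4). Formula (9) is the transpose of the five-term inverse map of [1]. We derive it directly because its normalization matters below.

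The pentagon around $R(p,q)$ has twistors $(Z_p,Z_{p+1},Z_b,Z_q,Z_t)$, where

$$Z_b=Z_{q-1}-\frac{B_{p+1,q-1}}{B_{p+1,q}}Z_q\,,\qquad Z_t=Z_{q+1}-\frac{B_{p,q+1}}{B_{pq}}Z_q\,.$$

Four of its ordered brackets are $D_{p,q-1}$, $D_{pq}$, $\bar B_{pq}$ and $\bar B_{p+1,q}$. Modulo $Z_p$ and $Z_{p+1}$ we have $Z_b\equiv(D_{p,q-1}/B_{p+1,q})Z_{p+2}$ and $Z_t\equiv-(D_{pq}/B_{pq})Z_{p-1}$. The fifth bracket is therefore

$$\langle p,p+1,b,t\rangle=\frac{F_pD_{p,q-1}D_{pq}}{B_{pq}B_{p+1,q}}\,.\tag{10}$$

The product of the five is $N_{R(p,q)}^4$. Thus $\chi_j^1\chi_j^2\chi_j^3\chi_j^4$ is the R-invariant [12] of the $j$-th pentagon.

The operator of [1] acts on the edges below the cut with the supercharge of the plane $Z_p\wedge Z_{p+1}\wedge Z_q$. It is divided by the pentagon weights of these three twistors. The fourth power of the product of the weights is $(D_{p,q-1}D_{pq})^4$ over the product of the five brackets. Up to a sign common to all pentagons, which has no effect on $\mathcal R$, the operator is therefore $\sum_m(e_j)_m\,\partial/\partial\eta_m$, with

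$$e_j=\frac{N_j\,v}{D_{p,q-1}D_{pq}},\qquad v_m=\begin{cases}\langle p,p+1,m,q\rangle&p\le m\le q,\\0&q\le m\le p+1+n.\end{cases}\tag{11}$$

Now use the OPE order. The vector $e_j$ is supported on the first $j$ edges, and on the first $j+3$ edges it is a linear function of $Z_m$. The form $\Theta_{j'}$ involves the edges in positions $j',\dots,j'+4$. Hence $e_j$ annihilates $\chi_{j'}$ both for $j'>j$ and for $j'<j$. For $j'=j$ only $m=q-1$ contributes, and it gives 1. This proves (9).

The $\chi_j$ are $n-4$ independent supersymmetric forms of weight zero. So $\mathcal R$ is a polynomial in them, with coefficients that depend on the cross ratios only.

We can now dispose of the $\mathbb Z_4$ ambiguity. By (9), every $N^4$ is positive throughout the positive region, so the positive root is available for all cuts at once. Moreover, for a middle square $(p,q)^+$, equations (5) and (6) give $x_s/\bar x_s=F_q\rho_{p,q+1}\rho_{p+1,q}/F_p$. Inserting this in (9) gives

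$$\frac{N_{s+1}}{N_s}=z_s\,\frac{B_{pq}}{D_{p,q-1}}\,.\tag{12}$$

For $(p,q)^-$ the same formula holds with $\bar B_{pq}$ in place of $B_{pq}$. Once the OPE variables are given, all relative roots are therefore fixed. One common fourth root of unity remains. It drops out because every term of $\mathcal R$ has degree divisible by four.

### 3.2 Parity

Write $Z_i=(\lambda_i,\mu_i)$ and introduce the symmetric matrix [13]

$$(Q\eta)_i=\frac{\langle i,i+1\rangle\eta_{i-1}+\langle i+1,i-1\rangle\eta_i+\langle i-1,i\rangle\eta_{i+1}}{\langle i-1,i\rangle\langle i,i+1\rangle}\,.\tag{13}$$

Its kernel is spanned by the two components of $\lambda$. The conjugate spinors are $\tilde\lambda=Q\mu$, and the on-shell Grassmann variables are $\xi=Q\eta$. We denote by $\tilde Q$ the same matrix built from $\tilde\lambda$. All brackets are plain determinants, and a dot means a sum over one period.

The superamplitude and its parity symmetry are [14]

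$$\mathcal A=\frac{\delta^8(\lambda\cdot\xi)}{\mathrm{PT}}\,M\,\mathcal R\,,\qquad \int d^{4n}\xi\;e^{\bar\xi\cdot\xi}\mathcal A(\lambda,\tilde\lambda,\xi)=\mathcal A(\tilde\lambda,\lambda,\bar\xi)\,.\tag{14}$$

Here $\mathrm{PT}=\prod_i\langle i,i+1\rangle$, and we set $\widetilde{\mathrm{PT}}=\prod_i[i,i+1]$. The factor $M$ is the MHV amplitude divided by its tree value. As in [1], we use the fact that $M$ is parity even, being dual to the bosonic Wilson loop.

The conjugate polygon has twistors $W_i=\langle i-1,i,i+1,\cdot\,\rangle$, with odd partners $\bar\eta_i$ that are determined by $\bar\xi$ up to supersymmetry (appendix A.2). Under $Z\to W$ the brackets transform as (appendix A.1)

$$F_p\to F_{p-1}F_pF_{p+1},\quad D_{pq}\to F_pF_qD_{pq},\quad B_{pq}\to F_{p-1}F_p\bar B_{pq},\quad\bar B_{pq}\to F_{q-1}F_qB_{pq}.\tag{15}$$

They stay positive, and the OPE variables become $(\tau,\sigma,-\phi)$. Let $\bar\chi_j=\bar\Theta_j/\bar N_j$ be (9) evaluated on $(W,\bar\eta)$. From (9) and (15),

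$$N_{R(p,q)}\bar N_{R(p,q)}=F_pF_{q-1}F_q\,D_{p,q-1}D_{pq}\,.\tag{16}$$

Our result is that, for *any* polynomial $f$,

$$\boxed{\int d^{4n}\xi\;e^{\bar\xi\cdot\xi}\,\frac{\delta^8(\lambda\cdot\xi)}{\mathrm{PT}}\,f(\chi)=\frac{\delta^8(\tilde\lambda\cdot\bar\xi)}{\widetilde{\mathrm{PT}}}\int\prod_{j}d^4\chi_j\;e^{\sum_j\bar\chi_j\chi_j}f(\chi)\,.}\tag{17}$$

Taking $f=\mathcal R$ shows that (1) is equivalent to the parity symmetry in (14). The proof has two parts: we diagonalize the exponent, and then we change variables.

**The exponent.** On the support of the two delta functions, appendix A.2 shows that

$$\bar\xi\cdot\xi=\bar\eta\cdot\mathcal K\eta\,,\qquad(\mathcal K\eta)_m=\frac{\Theta(m-2,m-1,m,m+1,m+2)}{F_{m-1}F_m}\,.\tag{18}$$

The operator $\mathcal K$ annihilates linear functions of $Z_m$, and $\sum_mW_m(\mathcal K\eta)_m=0$ for every $\eta$.

Apply $\mathcal K$ to the vector $v$ in (11). This vector is a linear function of $Z_m$ on each of the intervals $[p,q]$ and $[q,p+1+n]$. So $(\mathcal Kv)_m$ vanishes unless $m$ is one of $p,p+1,q-1,q,q+1$, modulo $n$. These five entries form a linear relation among the corresponding $W$'s. It follows that $\bar\eta\cdot\mathcal Kv$ is a multiple of $\bar\Theta_j$.

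One entry fixes the multiple. On the interval $[q-3,q+1]$, the vector $v$ differs from $\langle p,p+1,m,q\rangle$ only at $m=q+1$, where the difference is $D_{pq}$. Hence $(\mathcal Kv)_{q-1}=D_{pq}/F_{q-1}$. By (15), the coefficient of $\bar\eta_{q-1}$ in $\bar\Theta_j$ is $F_pF_qD_{pq}$. Therefore $\bar\eta\cdot\mathcal Kv=\bar\Theta_j/(F_pF_{q-1}F_q)$, and (16) gives

$$\bar\eta\cdot\mathcal Ke_j=\bar\chi_j\,.\tag{19}$$

Since $\eta=\sum_j\chi_je_j$ up to a linear function of $Z$, we conclude that $\bar\xi\cdot\xi=\sum_j\bar\chi_j\chi_j$.

**The change of variables.** Choose vectors $g_1,g_2$ with $\lambda^\alpha\cdot g_\beta=\delta^\alpha_\beta$, and write

$$\xi=\zeta^\alpha g_\alpha+\sum_j\chi_j\,Qe_j+\theta_{\dot\alpha}\tilde\lambda^{\dot\alpha}\,.$$

Appendix A.3 shows that the determinant $J$ of this substitution obeys

$$J^4=\widetilde{\mathrm{PT}}/\mathrm{PT}\,.\tag{20}$$

The Berezin measure picks up a factor $J^{-4}$, which turns $1/\mathrm{PT}$ into $1/\widetilde{\mathrm{PT}}$. The delta function is $\delta^8(\zeta)$ and sets $\zeta=0$. The $\theta$'s appear only in the exponent, so their integral gives $\delta^8(\tilde\lambda\cdot\bar\xi)$. On the support of this function, (19) gives $\bar\xi\cdot Qe_j=\bar\chi_j$. Reordering the variables produces no signs, because each comes in four copies. This proves (17), and with it (1).

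### 3.3 Reflections and Cyclicity

The dihedral group is generated by the two reflections

$$(Z'_i,\eta'_i)=(Z_{\ell-i},\eta_{\ell-i})\,,\qquad\ell=1,2\,.$$

Each is a symmetry of the ratio function. In terms of the OPE variables of the reflected polygon, this reads

$$\mathcal R(\tau,\sigma,\phi;\chi)=\mathcal R(\tau',\sigma',\phi';\chi')\,.\tag{21}$$

Call a square *active* if $s\equiv\ell$ mod 2, and *passive* otherwise. Every pentagon contains exactly one active square. On the middle squares, the primed cross ratios are

$$\begin{aligned}
\text{active:}\quad&t_s'=t_s\,,\qquad x_s'=\frac{t_s(1+x_{s-1})(1+x_{s+1})}{(1+t_s)\,\bar x_s}\,,\qquad\bar x_s'=\frac{t_s(1+\bar x_{s-1})(1+\bar x_{s+1})}{(1+t_s)\,x_s}\,,\\
\text{passive:}\quad&t_s'=\frac{x_s\bar x_s(1+t_{s-1})(1+t_{s+1})}{t_s(1+x_s)(1+\bar x_s)}\,,\qquad x_s'=\bar x_s\,,\qquad\bar x_s'=x_s\,.
\end{aligned}\tag{22}$$

The two pentagons that share an active square mix according to

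$$\boxed{\begin{pmatrix}\chi_s'\\ \chi_{s+1}'\end{pmatrix}=\frac1{\sqrt{1+t_s}}\begin{pmatrix}\kappa_{s-1}^{-1}&0\\0&\kappa_{s+1}\end{pmatrix}\begin{pmatrix}-1&z_s\\ \bar z_s&1\end{pmatrix}\begin{pmatrix}\chi_s\\ \chi_{s+1}\end{pmatrix}.}\tag{23}$$

If the bottom square is active, this reduces to $\chi_1'=\kappa_1\chi_1$. If the top square is active, it reduces to $\chi'_{n-4}=-\chi_{n-4}/\kappa_{n-5}$.

To derive these formulas, note that the reflection takes $(p,q)^\pm$ to $(\ell-q,\ell-p)^\mp$. The primed variables are thus the variables of the *original* polygon in a second tessellation. By the mirror symmetry of section 2, we may take the active squares to be of type $+$. An active square $(p,q)^+$ is then replaced by $(p,q)^-$, and a passive square $(p+1,q+1)^-$ by $(p,q)^+$.

**The cross ratios.** By (3), each of $1+t_{pq}$, $1+y_{pq}$ and $1+\bar y_{pq}$ is a monomial in the brackets. Substituting these monomials gives the Y-system [9]

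$$y_{pq}\,y_{p-1,q-1}=\frac{(1+y_{p-1,q})(1+y_{p,q-1})}{1+1/t_{pq}},\qquad t_{pq}\,t_{p+1,q+1}=\frac{(1+t_{p,q+1})(1+t_{p+1,q})}{(1+1/y_{pq})(1+1/\bar y_{pq})},$$

and the first equation also holds for $\bar y$. The neighbours of $(p,q)^+$ are $(p+1,q)^-$ and $(p,q+1)^-$. The neighbours of $(p+1,q+1)^-$ are $(p+1,q)^+$ and $(p,q+1)^+$. With the dictionary (6), these equations are (22).

**The odd variables.** The old cuts $s$ and $s+1$ are $R(p,q)$ and $L(p,q)$. The new ones are $L(p,q-1)$ and $R(p-1,q)$. All four $\Theta$'s involve only the six edges $p-1,p,p+1,q-1,q,q+1$. Since $D_{pq}\neq0$, a supersymmetric combination of these six $\eta$'s is determined by the coefficients of $\eta_{p-1}$ and $\eta_{q-1}$. Comparing those coefficients gives

$$D_{pq}\Theta'_s=-B_{pq}\Theta_s+D_{p,q-1}\Theta_{s+1}\,,\qquad D_{pq}\Theta'_{s+1}=D_{p-1,q}\Theta_s+\bar B_{pq}\Theta_{s+1}\,.\tag{24}$$

It remains to normalize. From (3), (6) and (7),

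$$\frac1{1+t_s}=\frac{B_{pq}\bar B_{pq}}{D_{pq}D_{p-1,q-1}},\qquad\kappa_{s-1}^4=\frac{F_{q-1}}{F_p}\rho_{p,q-1}\rho_{p+1,q}\,,\qquad\kappa_{s+1}^4=\frac{F_q}{F_{p-1}}\rho_{p-1,q}\rho_{p,q+1}\,.$$

Together with (9), these give

$$\Big(\frac{B_{pq}N_s}{D_{pq}N_s'}\Big)^4=\frac{1}{\kappa_{s-1}^4(1+t_s)^2}\,,\qquad\Big(\frac{\bar B_{pq}N_{s+1}}{D_{pq}N'_{s+1}}\Big)^4=\frac{\kappa_{s+1}^4}{(1+t_s)^2}\,.$$

The positive fourth roots are the magnitudes of the diagonal entries of (23), and the signs come from (24). By (12), the off-diagonal entries are obtained from these magnitudes by multiplying by

$$\frac{D_{p,q-1}N_{s+1}}{B_{pq}N_s}=z_s\,,\qquad\frac{D_{p-1,q}N_s}{\bar B_{pq}N_{s+1}}=\frac{t_s}{z_s}=\bar z_s\,.$$

For the bottom square $\Theta_s=0$, and only the second equation in (24) is needed. For the top square $\Theta_{s+1}=0$, and only the first is needed. This completes the proof of (23).

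**The cyclic shift.** Let $u$ denote the set of cross ratios and $U_\ell(u)$ the block-diagonal matrix (23). Applying $\ell=1$ and then $\ell=2$ gives $Z_i\to Z_{i-1}$. The cyclic shift therefore acts by

$$\chi\ \longrightarrow\ U_2(u')\,U_1(u)\,\chi\,,\tag{25}$$

where $u'$ is given by (22) with $\ell=1$. The blocks of the two factors are staggered, so the matrix is five-diagonal for all $n$. For real $\tau,\sigma,\phi$ we have $\bar z_s=z_s^*$ and $|\kappa_s|=1$, so it is also unitary. Such products are known as CMV matrices in the theory of orthogonal polynomials on the circle [15].

After $n$ shifts $(Z_i,\eta_i)$ returns to $-(Z_i,\eta_i)$. The ordered product of the $n$ matrices (25) along an orbit is therefore exactly $-1$.

### 3.4 Interlude: The Hexagon

For $n=6$ there is one middle square, and we drop its label. We write $(\alpha\chi_1+\beta\chi_2)^4$ for the product over the four values of $A$. We write $(m)$ for the R-invariant that omits edge $m$.

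The denominator of $(-2)$ differs from $N_1^4$ only through the bracket (10). This gives $(-2)=\chi_1^4/(1+x)$, and similarly $(1)=\chi_2^4/(1+\bar x)$. The first reflection takes $(1)$ to $(0)$, and the second takes $(0)$ to $(2)$. With $w=1+1/x$ and $\bar w=1+1/\bar x$, the NMHV tree amplitude $(-2)+(0)+(2)$ becomes

$$\frac{\chi_1^4}{1+x}+\frac{(\chi_2+\bar z\chi_1)^4}{(1+t)(1+tw)}+\frac{(\chi_1-zw\chi_2)^4}{w(1+tw)(1+tw\bar w)}\,.\tag{26}$$

Let $\mathcal R_r$ be the coefficient of the monomial, ordered in $A$, whose last $r$ factors are $\chi_2$'s. Equation (1) predicts

$$\mathcal R_r(\phi)=(-1)^r\,\mathcal R_{4-r}(-\phi)\,.$$

This is not manifest in (26), and it tests the signs. At $(t,w,\bar w)=(1,2,3)$, equation (26) gives $\mathcal R_0=17/28$ and $\mathcal R_1=z/28$. At the conjugate point $(1,3,2)$ it gives $\mathcal R_4=17/28$ and $\mathcal R_3=-\bar z/28$, as required.

At large $\tau$, equation (26) yields

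$$\mathcal R_0\simeq1-\frac{e^{-\tau+i\phi}}{2\cosh\sigma},\qquad\mathcal R_1\simeq-\frac{e^{-\tau+i\phi/2}}{1+e^{2\sigma}},\qquad\mathcal R_2\simeq\frac{e^{-\tau}}{2\cosh\sigma}\,.$$

These have the twist and helicity of a gluon, a fermion and a scalar.

The reflection also constrains loop corrections. At each loop order, up to powers of $\tau$, the components $\mathcal R_0$ and $\mathcal R_4$ are $1+O(e^{-\tau})$ and the others are $O(e^{-\tau})$. For $\ell=1$ we have $\phi'=\phi$ and $\sigma'=-\sigma+\log(1+t)$. Equations (21) and (23) then imply, again up to powers of $\tau$ in the error,

$$\mathcal R_1(\sigma)+\mathcal R_1(-\sigma)=-e^{-\tau+i\phi/2}+O(e^{-2\tau})\,.\tag{27}$$

The even part of the leading fermion contribution thus receives no loop corrections. It has zero momentum and unit energy, which are the quantum numbers of the fermion that represents the supercharge on the flux tube [5].

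### 3.5 Helicity Sums

Expand $\mathcal R=\sum_I\mathcal R_I\chi^I$ in distinct monomials. Their degrees are multiples of four, so (1) reads

$$\mathcal R_I(\tau,\sigma,-\phi)=\int\prod_jd^4\chi_j\;\chi^I\,\mathcal R(\tau,\sigma,\phi;\chi)\,.$$

The empty monomial shows that the $\overline{\rm MHV}$ ratio function is $\prod_j\chi_j^1\chi_j^2\chi_j^3\chi_j^4$. Now multiply by $\mathcal R_I(\tau,\sigma,\phi)$ and sum over the monomials of degree $4k$. The result is

$$\frac{\mathcal R^{{\rm N}^k{\rm MHV}}\;\mathcal R^{{\rm N}^{n-4-k}{\rm MHV}}}{\mathcal R^{\overline{\rm MHV}}}=\sum_{|I|=4k}\mathcal R_I(\tau,\sigma,\phi)\,\mathcal R_I(\tau,\sigma,-\phi)\,.\tag{28}$$

Summed over $k$ and multiplied by $M^2$, the left side is the squared amplitude that arises in light-like limits of correlators [16].

Suppose the components are real and analytic near a positive point with $\phi=0$, as they are at tree level. For small real $\phi$, the right side of (28) is then $\sum_I|\mathcal R_I|^2$. The OPE components behave as coordinates in an orthonormal basis, and each is bounded by the corresponding term of the squared amplitude.

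## 4 Discussion

We have shown that the $\chi$'s diagonalize the pairing between a superamplitude and its conjugate, with the Jacobian needed to convert one Parke–Taylor factor into the other. This proves the parity conjecture of [1]. Because (17) holds for an arbitrary polynomial, it also conjugates individual leading singularities.

We have also found the dihedral action on all OPE variables. It is local: a pentagon mixes only with its nearest neighbours under a reflection, and with at most four others under a cyclic shift. Equations (22) and (23) therefore convert components between any two zigzag tessellations of a polygon.

It remains open to derive (21) from the flux-tube sum itself. Equation (22) shows why this is hard. When all $\tau_s$ are large, a passive square has $t'_s\to e^{-2\sigma_s}$, which is not small. A reflection thus generally relates the first terms of one series to a resummation of another. The factors $e^{-\tau\pm i\phi/2}$ in (23) suggest that zero-momentum fermions should account for the mixing of the $\chi$'s in such a derivation.

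## A More on Brackets, Spinors and the Jacobian

### A.1 Dual Brackets

The bracket $[abcd]$ of four $W$'s satisfies $[abcd]\langle efgh\rangle=\det(W\cdot Z)$. Evaluate the $W$'s on $(Z_{p-1},Z_p,Z_{p+1},Z_{p+2})$, whose bracket is $F_p$. The rows are

$$W_{p-1}:(0,0,F_{p-1},*),\quad W_p:(0,0,0,F_p),\quad W_{p+1}:(-F_p,0,0,0),\quad W_q:(*,-\bar B_{pq},-\bar B_{p+1,q},*).$$

This gives $[p-1,p,p+1,q]=F_{p-1}F_p\bar B_{pq}$. Setting $q=p+2$ gives the rule for $F$ in (15), and exchanging $p$ with $q$ gives the rule for $\bar B$. Finally,

$$[p,p+1,q,q+1]=F_p\big(\bar B_{pq}\bar B_{p+1,q+1}-\bar B_{p+1,q}\bar B_{p,q+1}\big)=F_pF_qD_{pq}$$

by (3).

### A.2 Spinors

Shift $\mu$ by a linear function of $\lambda$ so that $\mu_i=\mu_{i+1}=0$. Then (13) gives $\mu_{i-1}=\langle i-1,i\rangle\tilde\lambda_i$ and $\mu_{i+2}=\langle i+1,i+2\rangle\tilde\lambda_{i+1}$. Hence

$$F_i=\langle i-1,i\rangle\langle i,i+1\rangle\langle i+1,i+2\rangle[i,i+1]\,,\qquad\prod_iF_i=\mathrm{PT}^3\,\widetilde{\mathrm{PT}}\,.\tag{29}$$

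The right side of the parity relation in (14) is built from the twistors $Z^P=(\tilde\lambda,\tilde\mu)$ and their partners $\eta^P$. These are defined by $\tilde Q\tilde\mu=\lambda$ and $\tilde Q\eta^P=\bar\xi$. On the support of the delta functions, $\bar\xi\cdot\xi=\eta^P\cdot\tilde QQ\eta$.

The matrix $\tilde QQ$ is five-diagonal. It annihilates $Z$ on the right and $Z^P$ on the left. Its $m$-th row is therefore proportional to $\Theta(m-2,\dots,m+2)$. Put $c_m=\langle m-1,m\rangle\langle m,m+1\rangle$. By (29), the entry $(m,m+2)$ is

$$\frac1{[m,m+1]\langle m+1,m+2\rangle}=\frac{c_m}{F_m}\,.$$

So $(\tilde QQ\eta)_m=c_m(\mathcal K\eta)_m$. This is (18), with $\bar\eta_m=c_m\eta^P_m$.

We still have to identify $c_mZ^P_m$ with $W_m$. Let $\omega_m$ be one component of $c_mZ^P_m$, viewed as a sequence on all the integers. Then $\sum_m\omega_m(\mathcal K\delta)_m=0$ for every finitely supported $\delta$.

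For a covector $Y$, let $Y^{(i)}$ be the sequence equal to $Y\cdot Z_m$ for $m>i$ and to zero otherwise. The sequence $\mathcal KY^{(i)}$ has finite support. The sum $\sum_m\omega_m(\mathcal KY^{(i)})_m$ is independent of $i$ and linear in $Y$, so it equals $Y\cdot X$ for a fixed twistor $X$.

Now choose $Y=W_i$. This covector annihilates $Z_{i-1}$, $Z_i$ and $Z_{i+1}$, and $W_i\cdot Z_{i+2}=F_i$. Hence $\mathcal KY^{(i)}$ is the unit vector at $i$, and $\omega_i=W_i\cdot X$. It follows that $c_iZ_i^P=GW_i$ for a constant matrix $G$.

The conjugate of (29) gives $[i-1,i][i,i+1][i+1,i+2]\langle i,i+1\rangle$ for the bracket of four consecutive $Z^P$'s. By (15) and (29), the bracket of the corresponding $W_m/c_m$ has the same value. So $\det G=1$. We conclude that $\mathcal R(Z^P,\eta^P)=\mathcal R(W,\bar\eta)$ and that $\sum_mW_m(\mathcal K\eta)_m=0$.

### A.3 The Jacobian

For any $n-2$ vectors $v_a$,

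$$\det(g_1,g_2,Qv_1,\dots,Qv_{n-2})=\pm\frac{\det(\lambda^1,\lambda^2,v_1,\dots,v_{n-2})}{\mathrm{PT}}\,.\tag{30}$$

Both sides are top-degree alternating forms on $\mathbb C^n$ modulo $\lambda$, and the left side does not depend on the choice of the $g$'s. It is thus enough to check one case. Take the unit vectors at $2,\dots,n-1$, and take the $g$'s supported at $n-1$ and $n$. The matrix on the left is then block triangular, and both sides equal $\pm1/(\langle1,2\rangle\cdots\langle n-1,n\rangle)$.

Apply (30) to $(e_1,\dots,e_{n-4},\mu^1,\mu^2)$. The $e_j$ are triangular in the OPE order. Call their diagonal entries $\epsilon_j$, and let $F_*$ be the bracket of the last four edges in that order. Then

$$J=\pm\frac{F_*}{\mathrm{PT}}\prod_j\epsilon_j\,.\tag{31}$$

By (11), $\epsilon_j=N_j/D_{pq}$ for the cut $R(p,q)$. By mirror symmetry, $\epsilon_j=N_j/D_{p-1,q}$ for $L(p,q)$. Assign to each square the quantity

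$$h=D_{pq}^2\,\rho_{pq}\quad\text{for }(p,q)^+,\qquad h=D_{p-1,q-1}^2/\rho_{pq}\quad\text{for }(p,q)^-.$$

In both cases (9) becomes

$$\epsilon_j^4=F_{(j)}\,\frac{h_{j-1}}{h_j}\,,$$

where $F_{(j)}=F_i$ if the $j$-th cut starts at the cusp $(i,i+1)$. The product over $j$ telescopes.

The bottom square is $(0,2)^-$ and has $h_0=F_0F_1$. The top square has $q=p+n-2$, so that

$$B_{pq}=D_{pq}=F_{p-1}\,,\qquad\bar B_{pq}=D_{p-1,q-1}=F_{p-2}\,.$$

We have $F_*=F_{p-1}$ if it is of type $+$, and $F_*=F_{p-2}$ if it is of type $-$. In either case $h_{n-4}=F_*^4/(F_{p-2}F_{p-1})$.

The cuts use every cusp once, except for the two at the bottom and the two at the top. Those four are supplied by $h_0$ and $h_{n-4}$. Therefore

$$F_*^4\prod_j\epsilon_j^4=\prod_{i=1}^nF_i=\mathrm{PT}^3\,\widetilde{\mathrm{PT}}\,.$$

Together with (31), this is (20).
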